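\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{THEOREM}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\db{\bar\partial}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\Lr{L_{\mathrm{reg}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sing}{Sing}

\title{Spectral varieties of local systems in higher dimension}
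\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which spectral varieties over a projective manifold come from local systems, among those that are reduced and smooth in codimension one. Besides a condition on a first Chern class, there is an obstruction at the singular points. On a surface, under a unitarity hypothesis that holds for all rational singularities, the obstruction is measured by a number. We prove that this number is non-negative, and that it vanishes exactly when the germ of the Higgs bundle has a pluriharmonic metric.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a smooth projective variety. Non-abelian Hodge theory \cite{Si1} turns a semisimple local system on $X$ into a Higgs bundle $(E,\theta)$, and the eigenvalues of $\theta$ sweep out a subvariety $L\subset T^*X$, finite over $X$. If $X$ is a curve, every such $L$ occurs. In higher dimension this is false, and one would like to know which spectral varieties come from local systems. Equivalently, one asks for the image of the Hitchin map on Simpson's moduli space of Higgs bundles with vanishing Chern classes \cite{Si2}.

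Most work on the Hitchin map in higher dimension leaves the Chern classes free. In that setting, Chen and Ng\^o \cite{CN} proposed a description of the image. It is correct for surfaces \cite{SS} and in rank two \cite{HL}, while in general there are local obstructions \cite{HLZ}. Much less is known when the Chern classes must vanish. The image can be smaller than the Chen--Ng\^o base already in rank two \cite{HL}, and it has been studied for special classes of $X$, such as hyperelliptic and $K$-trivial varieties (\cite{PW1}, \cite{PW2}).

We allow any $X$ and any rank, and sort the problem by the singularities of $L$. If $L$ is smooth, the Riemann--Roch theorem gives the answer: the spectral line bundle must be numerically a square root of the relative canonical bundle of $L$. This square root is familiar from deformation theory. On a curve, Arinkin \cite{Ar} identified formal deformations of a rank two Higgs field to a $\lambda$-connection with rank one connections on the spectral curve having residue $-1/2$ at the ramification points. For Lagrangian submanifolds in general, see \cite{DS}, \cite{BGKP}, and \cite{Ba}. By the codimension-three theorem (\cite{KV}, \cite{Pe}), one does not expect singularities of codimension three to matter.

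In codimension two they do matter, and this is the case treated here. We assume that $L$ is reduced and smooth in codimension one, and put no other restriction on its singularities. Theorem \ref{th:global} describes all Higgs bundles with spectral variety $L$ that come from local systems. The only new condition is that a system of linear algebraic equations be solvable near the singular points.

The meaning of this condition is explained by Theorem \ref{th:local}, which takes up most of the paper. It is a local form of the Bogomolov--Gieseker inequality and of the Kobayashi--Hitchin correspondence. An isolated singular point of a spectral surface contributes a number $-\delta$ to $\ch_2(E)$. We show, under a unitarity hypothesis, that $\delta\ge0$, and that the vanishing of $\delta$ is equivalent both to the linear condition and to the existence of a pluriharmonic metric near the point.

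\begin{remark}
For reduced spectral varieties that are singular in codimension one, we obtain only the less explicit criterion of Remark \ref{rm:reduced}. Non-reduced spectral varieties are not treated.
\end{remark}

\subsection{Conventions and notation}
We work over $\C$. Brackets of forms are graded. A connection $D$ on a holomorphic bundle always has $(0,1)$-part $\db$, and we identify it with its $(1,0)$-part. The $(1,1)$-part of its curvature is denoted by $F_D$.

For a Hermitian metric $h$ on a Higgs bundle $(E,\theta)$, let $\partial_h$ be the Chern connection and $F_h$ its curvature. Set
\begin{equation*}
\cF(h,\theta)=[\db+\theta,\partial_h+\theta^*_h]=F_h+[\theta,\theta_h^*]+\partial_h\theta+\db\theta_h^*.
\end{equation*}
The metric is \emph{pluriharmonic} if $\cF(h,\theta)=0$. On a projective manifold, a Higgs bundle \emph{comes from a local system} if it has a pluriharmonic metric. By \cite[Theorems 1 and 2]{Si1}, a stable reflexive Higgs sheaf on a polarized $n$-fold $(X,\omega)$ with $\ch_1\cdot\omega^{n-1}=\ch_2\cdot\omega^{n-2}=0$ is locally free and comes from a local system.

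A $\lambda$-connection is an operator that is locally of the form $\lambda d+A$. Positive constants $C,c$ may change from line to line. A quantity depending on $t\gg0$ is \emph{moderate} if it is $O(t^C)$, and \emph{negligible} if it is $O(e^{-ct})$. For power series in $\lambda$, these words refer to each coefficient separately. A series $\sum f_k\lambda^k$ is \emph{Gevrey} if $|f_k|\le C^{k+1}k!$ locally uniformly. Products and inverses of Gevrey series are Gevrey.

\section{Main results}

\subsection{Spectral varieties of local systems}
Let $(E,\theta)$ be a reflexive Higgs sheaf of rank $r$ on a complex manifold $X$ of dimension $n\ge2$. It is the direct image of a sheaf on $T^*X$, whose reduced support $L$ is the \emph{spectral variety}. Let $\pi:L\to X$ be the projection and $\mu$ the tautological $1$-form on $L$. Let $X_u\subset X$ be the open set where $\theta$ has $r$ distinct eigenvalues, and put $X_s=X-\pi(\Sing L)$.

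\begin{definition}
The Higgs sheaf is \emph{non-degenerate} if $X_u$ is dense, $L$ is smooth in codimension one, and $d\mu=0$ on the smooth locus $\Lr$.
\end{definition}

If $X$ is projective, the last condition is automatic, because $\mu$ is a holomorphic form on a resolution of $L$. A non-degenerate Higgs sheaf is the direct image of a line bundle $l$ on $\Lr$. In the projective case, any algebraic line bundle on $\Lr$ can be used. Set
\begin{equation*}
N=l^{\otimes2}\otimes K_{\Lr/X}^{-1}.
\end{equation*}
Over $X_u$ the relative canonical bundle is canonically trivial, so connections and metrics on $l$ are the same as those on $N$.

\begin{definition}
A connection $D$ on $E$ is \emph{Codazzi} if the $\End E$-valued $2$-form $D\theta$ vanishes. The Higgs sheaf is \emph{Codazzi at $x\in X$} if near $x$ it is locally free and has a holomorphic Codazzi connection.
\end{definition}

In a frame, this means that the equation
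\begin{equation}\label{eq:codazzi}
d\theta+[A,\theta]=0
\end{equation}
has a holomorphic solution $A$. The equation is linear and involves no derivatives of $A$.

\begin{THEOREM}\label{th:global}
A non-degenerate Higgs sheaf $(E,\theta)$ on a smooth projective variety $X$ comes from a local system if and only if the following conditions hold:
\begin{enumerate}
\item $c_1(N)=0$ in $H^2(\Lr,\Q)$;
\item $(E,\theta)$ is Codazzi outside a closed subvariety of codimension at least three.
\end{enumerate}
\end{THEOREM}

Thus $L$ lies in the image of the Hitchin map exactly when some $l$ satisfies (1) and (2), and these $l$ form the fiber. We will see that (2) always holds on $X_s$. So it has to be checked only at a general point of each codimension two component of $\pi(\Sing L)$.

\begin{corollary}\label{co:immersed}
In Theorem \ref{th:global}, suppose that the normalization $S$ of $L$ is smooth. Then $L$ is the spectral variety of a local system of rank $r$ if and only if $S\to T^*X$ is an immersion and $K_{S/X}$ is numerically equivalent to the square of a line bundle.
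\end{corollary}

\subsection{Higgs bundles near a singular point}
Over $X_u$, the bundle $E$ is locally a sum of eigenlines. A connection on $E$ therefore has a \emph{diagonal part}, which is a connection on $l$ over $X_u$. We call a smooth connection \emph{adapted} if it is Codazzi and its diagonal part is holomorphic.

Now let $(E,\theta)$ be a germ of a non-degenerate Higgs bundle at $0\in\C^2$.

\begin{definition}
The germ is \emph{unitary} if $N$ has a flat Hermitian metric over a punctured neighborhood of $0$. The \emph{defect} of a unitary germ is
\begin{equation*}
\delta=\frac1{8\pi^2}\int_{|z|=\epsilon}\tr(A\wedge\db A),
\end{equation*}
where $A$ is the matrix of an adapted connection on a punctured neighborhood of $0$, in a frame holomorphic at $0$.
\end{definition}

We check in Section \ref{sc:adapted} that $\delta$ is well defined. A germ is unitary whenever $N$ has finite order. In particular, this holds for every $l$ if the normalization of $L$ has rational singularities. Non-degenerate germs that come from local systems on projective surfaces are also unitary (Section \ref{sc:global}).

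\begin{THEOREM}\label{th:local}
The defect of a unitary germ $(E,\theta)$ is real and non-negative. The following conditions are equivalent:
\begin{enumerate}
\item $\delta=0$;
\item $(E,\theta)$ is Codazzi at $0$;
\item $d\theta=0$ in some holomorphic frame near $0$;
\item $(E,\theta)$ has a pluriharmonic metric near $0$.
\end{enumerate}
\end{THEOREM}

\begin{corollary}\label{co:BG}
Let $(E,\theta)$ be a non-degenerate Higgs bundle on a projective surface $X$, all of whose germs are unitary. Put $\nu=c_1(N)/2$, and use Mumford's intersection pairing on the normalization of $L$. Then
\begin{equation*}
\ch_2(E)=\frac{\nu^2}2-\sum_{x\notin X_s}\delta_x\le\frac{\nu^2}2,
\end{equation*}
with equality if and only if $(E,\theta)$ has a pluriharmonic metric near every point.
\end{corollary}

For irreducible $L$, the Hodge index theorem and the equality $c_1(E)=\pi_*\nu$ give $r\nu^2\le c_1(E)^2$. So Corollary \ref{co:BG} sharpens the Bogomolov--Gieseker inequality for $(E,\theta)$.

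For cones the defect can be computed. Let $Z\subset\PP^3$ be a smooth connected Legendrian curve of degree $d$ and genus $g$, so that its cone $L\subset\C^4$ is Lagrangian. Choose a linear symplectic identification $\C^4=T^*\C^2$ for which $L\to\C^2$ is finite, and suppose that the induced map $\pi:Z\to\PP^1$ has ramification indices at most two. A line bundle $\ell$ on $Z$ pulls back to $L-\{0\}$ and defines a Higgs bundle on $\C^2$.

\begin{corollary}\label{co:cone}
Write $\pi_*\ell=\bigoplus_{i=1}^d O(b_i)$, and let $b$ be the mean of the $b_i$. The germ at $0$ is unitary, and
\begin{equation*}
\delta=\frac{d+g-1}6-\frac12\sum_i(b_i-b)^2.
\end{equation*}
Hence $\sum(b_i-b)^2\le(d+g-1)/3$ for every $\ell$, with equality exactly when the germ has a pluriharmonic metric.
\end{corollary}

\begin{example}
For the twisted cubic, $\delta=1/3$ if $\deg\ell\equiv2\pmod3$, and $\delta=0$ otherwise. So the Codazzi condition can fail even when $L$ is normal, and it depends on $l$. Since \eqref{eq:codazzi} is the first-order condition for deforming $\theta$ to a flat $\lambda$-connection, a deformation over $\Lr$ need not extend to one of the reflexive sheaf on $L$ (compare \cite[Remark 1.1.5]{BGKP}).
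\end{example}

\subsection{Organization}
Section \ref{sc:codazzi} contains the proof of Theorem \ref{th:global}. In Section \ref{sc:models} we construct approximate pluriharmonic metrics on a shell around a singular point, and in Section \ref{sc:local} we use them to prove Theorem \ref{th:local}. The corollaries are derived in Section \ref{sc:examples}, where we also show that condition (2) of Theorem \ref{th:global} does not follow from condition (1).

\section{Codazzi connections: Theorem \ref{th:global}}\label{sc:codazzi}

\subsection{Diagonal parts}
Let $(E,\theta)$ be non-degenerate. Locally on $X_u$, choose a holomorphic eigenframe, so that $\theta=\diag(\mu_1,\dots,\mu_r)$ and $d\mu_i=0$.

\begin{lemma}\label{lm:trace}
Let $b_1,\dots,b_m$ be $\End E$-valued forms on $X_u$ with $[\theta,b_k]=0$. Then the diagonal entries of $b_1\wedge\dots\wedge b_m$ are $(b_1)_{ii}\wedge\dots\wedge(b_m)_{ii}$.
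\end{lemma}

\begin{proof}
For $i\ne j$ we have $(\mu_i-\mu_j)\wedge(b_k)_{ij}=0$, so $(b_k)_{ij}$ is divisible by $\mu_i-\mu_j$. A diagonal entry of the product is a sum over closed paths of indices. Along a non-constant closed path, the non-zero differences $\mu_i-\mu_j$ add up to zero. Hence their exterior product vanishes.
\end{proof}

The next statement is a first-order version, in any rank and dimension, of the correspondence in \cite{Ar}; compare also \cite{BGKP}.

\begin{proposition}\label{pp:smooth}
Locally on $X_s$, the following statements hold.
\begin{enumerate}
\item There is a holomorphic Codazzi connection.
\item The diagonal part of such a connection extends to a holomorphic connection on $N$.
\item Every holomorphic connection on $N$ arises in this way.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose coordinates $(z_j,\xi_j)$ on $T^*X$ and a frame of $E$, and write $\theta=\sum\theta_jdz_j$. The complex $(\End E\otimes\Omega_X^\bullet,[\theta,\cdot])$ is the Koszul complex of the operators $\mathrm{ad}\,\theta_j$ on $\End E\simeq O_L\otimes_{O_X}O_L$. Its cohomology sheaves are therefore $\mathcal{T}or^{O_{T^*X}}_\bullet(O_L,O_L)$. They are exterior powers of the conormal bundle of $L$, so they have no $O_X$-torsion. The class of the cocycle $d\theta$ does not depend on the frame, and an eigenframe shows that it vanishes on $X_u$. This proves (1).

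We claim that the diagonal parts of holomorphic $1$-forms $b$ with $[\theta,b]=0$ are exactly the holomorphic $1$-forms on $L$. Differentiating $\theta\wedge\theta=0$ gives $[\theta,\partial_j\theta]=0$, and the diagonal part of $\partial_j\theta$ is $\partial_j\mu=d\xi_j$. Since the forms $dz_j$ and $d\xi_j$ generate $\Omega^1_L$, every form occurs.

Conversely, let $\alpha$ be the diagonal part of $b$. By the previous paragraph and Lemma \ref{lm:trace}, the trace along $\pi$ of $g\,\alpha\wedge\beta$ extends holomorphically from $X_u$ for all $g\in O_L$ and $\beta\in\Omega_L^{n-1}$. By the duality $\pi_*K_L=\mathcal{H}om(\pi_*O_L,K_X)$, all the forms $\alpha\wedge\beta$ are holomorphic on $L$. So $\alpha$ is holomorphic, and the claim follows.

It remains to find one connection for which (2) holds. By the same duality, a trivialization of $N$ defines a non-degenerate symmetric form on $E$, for which $\theta$ is self-adjoint. The dual of a Codazzi connection with respect to this form is again Codazzi. The average of the two is a Codazzi connection preserving the form. As the eigenlines are orthogonal, its diagonal part is the trivial connection on $N$.
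\end{proof}

\subsection{Adapted connections}\label{sc:adapted}
If $D$ is Codazzi, applying $\db$ to $D\theta=0$ gives $[\theta,F_D]=0$. If $D$ is adapted, $F_D$ also has zero diagonal. Lemma \ref{lm:trace} and the density of $X_u$ then give
\begin{equation}\label{eq:vanishing}
\tr F_D=0,\qquad\tr(F_D\wedge F_D)=0,\qquad\tr\bigl((D'-D)\wedge F_D\bigr)=0
\end{equation}
for $D$ adapted and $D'$ Codazzi. By Proposition \ref{pp:smooth} and a partition of unity, every holomorphic connection on $N$ over an open subset of $X_s$ is the diagonal part of an adapted connection.

Let $\Omega\subset\C^2$ be a closed ball, $E$ a bundle on $\Omega$, and $D$ a connection with matrix $A$ defined near $\partial\Omega$. Extend $D$ smoothly inside, and put
\begin{equation*}
I(D)=\frac1{8\pi^2}\int_\Omega\tr(F_D\wedge F_D)=\frac1{8\pi^2}\int_{\partial\Omega}\tr(A\wedge\db A).
\end{equation*}
By Stokes' theorem,
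\begin{equation}\label{eq:transgression}
I(D')-I(D)=\frac1{8\pi^2}\int_{\partial\Omega}\tr\bigl((D'-D)\wedge(F_D+F_{D'})\bigr).
\end{equation}
Together with \eqref{eq:vanishing}, this shows that the defect does not depend on the radius, the frame, or the adapted connection. In particular, it vanishes if the germ is Codazzi.

\subsection{Proof of Theorem \ref{th:global}}\label{sc:global}
Suppose first that $h$ is pluriharmonic. Then $\partial_h$ is Codazzi, $F_h=-[\theta,\theta^*_h]$, and locally $\theta_h^*=\db g$ for some $g$. The connection
\begin{equation}\label{eq:holomorphic}
\partial_h-[\theta,g]
\end{equation}
is holomorphic and Codazzi, which proves (2). Its diagonal part equals that of $\partial_h$. By Proposition \ref{pp:smooth}, we obtain a holomorphic connection on $N$ over $X_s$. In an eigenframe, the matrix $a$ of $\partial_h$ satisfies $[\theta,a]=0$ and $\partial a+a\wedge a=0$. By Lemma \ref{lm:trace}, $a\wedge a$ has zero diagonal, so the connection on $N$ is flat. The complement of $\pi^{-1}(X_s)$ in $\Lr$ has codimension at least two, and (1) follows.

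Conversely, assume (1) and (2). Since $E$ is reflexive, it is a module over the normalization of $L$, and so it splits according to the irreducible components of $L$. Each summand satisfies (1) and (2). We may therefore assume that $L$ is irreducible. Then $(E,\theta)$ has no Higgs subsheaves of intermediate rank, so it is stable.

Extend $N$ to a resolution of $L$. By (1), a power of the extension, twisted by a divisor disjoint from $\Lr$, has zero first Chern class and hence a flat Hermitian metric. Thus $N$ has a flat Hermitian metric, and $E$ has an adapted connection $D$ over $X_s$.

Let $Y\subset X$ be a general complete intersection surface. It avoids the subvariety in (2) and meets $X-X_s$ in finitely many points. The equality $\tr F_D=0$ shows that $E$ has degree zero on a general curve section. Modify $D|_Y$ in small balls around the finitely many points to obtain a smooth connection on $Y$. By \eqref{eq:vanishing}, $\ch_2(E)\cdot Y$ is minus the sum of the numbers $I(D|_Y)$ for these balls.

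Near each of the points, $E$ has a holomorphic Codazzi connection $D'$, and $I(D'|_Y)=0$. By \eqref{eq:vanishing} and \eqref{eq:transgression}, $I(D|_Y)=0$ as well. So $\ch_2(E)\cdot Y=0$, and Simpson's theorem applies. \qed

\begin{remark}\label{rm:reduced}
Formulas \eqref{eq:vanishing} and \eqref{eq:holomorphic} need only the density of $X_u$. They give the following criterion, whatever the singularities of $L$. A polystable Higgs bundle on a projective manifold with $X_u$ dense comes from a local system if and only if $l$ has a connection over $X_u$ which, near each point of $X$, is the diagonal part of a holomorphic Codazzi connection.
\end{remark}

\section{Approximate solutions on a shell}\label{sc:models}

We construct metrics that are almost pluriharmonic for the Higgs field $t\theta$, where $t$ is large. As in \cite{MSWW}, a flat metric on the eigenlines is glued to exact solutions near the branch locus.

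\subsection{The singularity $A_e$}
Fix $e\ge2$, and consider the polynomial
\begin{equation*}
\Phi(p,a)=p^{e+1}+a_1p^{e-1}+\dots+a_{e-1}p,\qquad a\in T=\C^{e-1}.
\end{equation*}
Its Gauss--Manin system
\begin{equation*}
\cG=O_T[p,\lambda]\,dp\big/(\lambda\partial_p+\partial_p\Phi)\,O_T[p,\lambda]\,dp
\end{equation*}
is free over $O_T[\lambda]$ with basis $p^jdp$, $0\le j<e$. It carries the flat $\lambda$-connection $\lambda d_T+d_T\Phi$. Let $(J,\vartheta)$ be the Higgs bundle obtained by setting $\lambda=0$.

Where $\Phi$ is a Morse function of $p$, write $\Phi=u_i+q_i^2/2$ near its critical points. The classes of $dq_i$ form an eigenframe of $J$, defined up to signs and orthonormal for the residue pairing. In this frame $\vartheta=du$, where $u=\diag(u_i)$. Let $k_\infty$ be the metric for which the frame is unitary. The stationary phase expansion
\begin{equation*}
g(q_i)\,dq_i\longmapsto\sum_{m\ge0}\frac{(-\lambda/2)^m}{m!}\,g^{(2m)}(0)\,dq_i
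\end{equation*}
defines a formal isomorphism $W$ from $\cG$ to $(J[[\lambda]],\lambda d+du)$. It is the identity modulo $\lambda$, and it is Gevrey by Cauchy's inequalities.

We use the $tt^*$ metric of this family. Its existence follows from Sabbah's positivity theorem for tame functions \cite[Section 4]{Sa} and Hertling's description of the resulting structure \cite[Theorem 2.19]{He}.

\begin{theorem}\label{th:tt}
The Higgs bundle $(J,\vartheta)$ has a pluriharmonic metric $k$ on all of $T$ for which the residue pairing $J\to J^*$ is an isometry. There is a smooth isomorphism
\begin{equation*}
\gamma:(J,\ \db+\lambda\vartheta_k^*,\ \vartheta+\lambda\partial_k)\to\cG,
\end{equation*}
holomorphic in $\lambda$ and equal to the identity at $\lambda=0$. Both $k$ and $\gamma$ are equivariant under the substitutions $p\mapsto\eta p$, where $\eta^{e+1}=1$. \qed
\end{theorem}

For $t>0$ set $t\cdot a=(t^{(j+1)/(e+1)}a_j)$. Up to rescaling $p$, this replaces $\Phi$ by $t\Phi$. Put $\varrho=|a_{e-1}|^{(e+1)/e}$, so that $\varrho(t\cdot a)=t\varrho(a)$. For small $\epsilon$, consider the invariant cone
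\begin{equation*}
\Gamma=\{a_{e-1}\ne0,\quad|a_j|<\epsilon|a_{e-1}|^{(j+1)/e}\text{ for }j<e-1\}.
\end{equation*}
On a slightly larger cone, the $u_i$ are distinct and their differences are local coordinates. Around a point of $\Gamma$, these coordinates cover a ball of radius $c\varrho$. Derivatives in the next lemma are taken in these coordinates.

\begin{lemma}\label{lm:asymptotics}
After multiplying $\gamma$ by a scalar in $1+\lambda\C[[\lambda]]$, the following holds on $\Gamma$ as $\varrho\to\infty$. In the eigenframe, $k-k_\infty$ and each coefficient of $e^{-\lambda\bar u}W\gamma-1$ are $O(e^{-c\varrho})$, together with all their derivatives.
\end{lemma}

\begin{proof}
We use the asymptotic orthogonality of eigenlines \cite[Section 2]{Mo}: given distinct constants $\alpha_i$, any harmonic metric for $\varrho\diag(\alpha_i)\,dz$ on the unit disc has Gram matrix satisfying $|k_{ij}|\le Ce^{-c\varrho}(k_{ii}k_{jj})^{1/2}$ at the center, for $i\ne j$. Restricting to a line in our coordinates and discarding a scalar form, we get this estimate on $\Gamma$.

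As in \cite{LM} and \cite{MS}, the pairing controls the diagonal entries. Indeed, the inverse of the Gram matrix equals its transpose, which forces $k_{ii}=1+O(e^{-c\varrho})$. The harmonic metric equation has constant coefficients in our coordinates, so interior elliptic estimates on unit balls give the same bound for all derivatives.

Call a term small if it satisfies the bound of the lemma. Let $A$ be the matrix of $\partial_k$. Then $A$ and $\vartheta_k^*-d\bar u$ are small. The series $G=e^{-\lambda\bar u}W\gamma=\sum G_m\lambda^m$ satisfies $G_0=1$ and
\begin{equation*}
[du,G_m]=G_{m-1}A-\partial G_{m-1},\qquad\db G_m=G_{m-1}\vartheta_k^*-d\bar u\,G_{m-1}.
\end{equation*}
Suppose $G_{m-1}$ is a constant scalar plus a small term. Then $\db G_m$ and the off-diagonal part of $G_m$ are small. The first equation for $m+1$ gives $\partial(G_m)_{ii}=(G_mA)_{ii}$. So each $(G_m)_{ii}$ is a constant plus a small term. These constants are equal, because monodromy in $\Gamma$ permutes the eigenlines transitively. By induction, $G$ is a scalar series plus a small term.
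\end{proof}

The eigenframe and the coefficients of $W$ are weighted homogeneous. It follows that, in the basis $p^jdp$, the matrices $k^{\pm1}$ and the coefficients of $\gamma$ have polynomial growth on $\Gamma\cup\{0\}$.

\subsection{Gluing}
Let $(E,\theta)$ be a unitary germ, and fix a holomorphic frame of $E$. After rescaling the coordinates, we may assume the following over $\{0<|z|<3\}$: the variety $L$ and the branch curve $B$ of $\pi$ are smooth, $N$ has a flat metric, and $\mu=df$. (On a resolution of $L$, the form $\mu$ is closed and vanishes on the fiber over $0$, so it is exact near that fiber.) Put
\begin{equation*}
\Omega=\{|z|\le1\},\qquad\Sigma=\{1\le|z|\le2\}.
\end{equation*}
Objects on $\Sigma$ are understood to be defined on a neighborhood of $\Sigma$. Off $B$, the metric on $N$ induces a flat metric $h_\infty$ on $E$ with orthogonal eigenlines. It is pluriharmonic for every $t\theta$. Denote its Chern connection by $\nabla$.

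\begin{proposition}\label{pp:models}
On $\Sigma$ there is a holomorphic bundle $\cE$ over $O[[\lambda]]$ with a flat $\lambda$-connection, which reduces to $(E,\theta)$ and has Gevrey transition and connection matrices. For $t\gg0$ there are metrics $h_t$ on $E|_\Sigma$ and smooth isomorphisms $g_t:E[[\lambda]]\to\cE$, equal to the identity modulo $\lambda$, such that:
\begin{enumerate}
\item $h_t$, $h_t^{-1}$, and $g_t$ are moderate;
\item $\cF(h_t,t\theta)$ is negligible and vanishes outside a fixed compact set $\Xi\subset\Sigma-B$, and on $\Xi$ the difference $h_t-h_\infty$ is negligible with all its derivatives;
\item $\db_\cE\circ g_t-g_t\circ(\db+\lambda t^2\theta^*_{h_t})$ is negligible.
\end{enumerate}
\end{proposition}

\begin{proof}
Near a point $x\in B\cap\Sigma$, the Higgs bundle is a sum of blocks indexed by $\pi^{-1}(x)$. Consider a block of rank $e\ge2$. Its spectral variety is a cyclic cover branched along $B$, so $d\pi$ has corank one. By the theory of generating families and the versality of $\Phi$ \cite[Sections 19--21]{AGV}, this spectral variety is generated by a function $\Phi(p,a(z))+a_e(z)$. That is, it is the locus $\partial_p\Phi=0$, and the branches of $f$ are $u_i+a_e$.

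The functions $a_1,\dots,a_{e-1}$ vanish on $B$, and $a_{e-1}$ vanishes to first order because $L$ is smooth. Hence $a(z)\in\Gamma\cup\{0\}$ for $z$ near $B$.

The generating function is unique up to $p\mapsto\eta p$. Indeed, the branches of $f$ determine $a_{e-1}^{e+1}$ to leading order along $B$. For two choices $a$ and $a'$, we may therefore arrange that $a'_{e-1}/a_{e-1}\to1$ as $z\to B$. Rescale $a(z)$ and $a'(z)$ by the same factor so that $\varrho(a(z))=1$. We obtain arbitrarily close points of $\Gamma$ with the same differences of critical values, and such points coincide.

The block is isomorphic to $a^*J$, with Higgs field $a^*\vartheta+da_e$. The metrics $h_\infty$ and $k_\infty$ both come from flat metrics on the corresponding bundles $N$, and those are smooth across the ramification curve. So the isomorphism can be chosen to identify $h_\infty$ with $k_\infty$. It is then unique up to a constant of modulus one. In the same way, the block is identified with $(t\cdot a)^*J$ for every $t>0$. On the block, put
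\begin{equation*}
\cE=a^*\cG,\qquad k_t=(t\cdot a)^*k,\qquad\gamma_t=e^{\lambda t^2\bar a_e}\,\gamma(t\cdot a(z),t\lambda).
\end{equation*}
Here $\cE$ is completed in $\lambda$, and $da_e$ is added to its $\lambda$-connection. We use the rescaling of $p$ to identify $\cG$ at $(t\cdot a,t\lambda)$ with $\cG$ at $(a,\lambda)$, normalized to be the identity on $E$. On a block of rank one, take $\cE=(E[[\lambda]],\theta+\lambda\nabla)$, $k_t=h_\infty$, $W=1$, and $\gamma_t=e^{\lambda t^2\bar f}$.

By the uniqueness statements and by equivariance, these local objects glue over a neighborhood $U$ of $B\cap\Sigma$. The metric $k_t$ is pluriharmonic for $t\theta$, and $\gamma_t$ carries $\db+\lambda t^2\theta^*_{k_t}$ to $\db_\cE$. By Lemma \ref{lm:asymptotics}, $k_t^{\pm1}$ and $\gamma_t$ are moderate. By the same lemma, $k_t-h_\infty$ and $W\gamma_t-e^{\lambda t^2\bar f}$ are negligible with all derivatives on compact subsets of $U-B$.

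Extend $\cE$ to $\Sigma$ by gluing it, via $W$, to $(E[[\lambda]],\theta+\lambda\nabla)$ on $\Sigma-B$. On $\Sigma-B$, the map $e^{\lambda t^2\bar f}$ carries $\db+\lambda t^2\theta^*_{h_\infty}$ to $\db_\cE$. Choose a cut-off function $\chi$ supported in $U$ and equal to $1$ near $B\cap\Sigma$. Then
\begin{equation*}
h_t=\chi k_t+(1-\chi)h_\infty,\qquad g_t=\chi\gamma_t+(1-\chi)e^{\lambda t^2\bar f}
\end{equation*}
have the required properties.
\end{proof}

\section{Proof of Theorem \ref{th:local}}\label{sc:local}

The implication (4)$\Rightarrow$(2) follows from \eqref{eq:holomorphic}, and (2)$\Rightarrow$(1) was shown in Section \ref{sc:adapted}. It remains to prove the inequality and the implications (1)$\Rightarrow$(3)$\Rightarrow$(4). We keep the notation of Section \ref{sc:models}.

\subsection{The inequality}
Put $D''=\db+t\theta$. For $i=0,1$, let $D_i$ be a connection on $E|_\Omega$, let $\psi_i$ be an $\End E$-valued $(0,1)$-form, and set $R_i=[D'',D_i+\psi_i]$. Since $D''R_i=0$, Stokes' theorem gives
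\begin{equation}\label{eq:stokes}
\int_\Omega\tr(R_1^2-R_0^2)=\int_{\partial\Omega}\tr\bigl((D_1-D_0)\wedge(R_0+R_1)^{1,1}+(\psi_1-\psi_0)\wedge(R_0+R_1)^{2,0}\bigr).
\end{equation}

Extend $h_t$ smoothly to $\Omega$, and write $\cF_t=\cF(h_t,t\theta)$. Choose a connection $D$ that is adapted near $\Sigma$ and equals $\nabla$ near $\Xi$. Apply \eqref{eq:stokes} to $(D,0)$ and $(\partial_{h_t},t\theta^*_{h_t})$. On $\partial\Omega$, the form $\tr((\partial_{h_t}-D)\wedge F_D)$ vanishes: on $\Xi$ because $F_D=0$, and elsewhere by \eqref{eq:vanishing}. The other boundary terms are supported in $\Xi$ and are negligible. Thus
\begin{equation}\label{eq:limit}
\int_\Omega\tr\cF_t^2=8\pi^2\delta+O(e^{-ct}).
\end{equation}
The left-hand side is real, so $\delta$ is real.

For a Higgs bundle on a closed ball, the equation $\Lambda\cF=0$ has a smooth solution with any prescribed smooth boundary metric (\cite{Do} for zero Higgs field, \cite[Section 5]{ZZZ} in general). Let $H$ solve
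\begin{equation*}
\Lambda\cF(H,t\theta)=0\text{ on }\Omega,\qquad H=h_t\text{ on }\partial\Omega.
\end{equation*}
The $(1,1)$-part of $\cF(H,t\theta)$ is anti-self-dual and skew-Hermitian, and the rest is self-dual and Hermitian. Hence $\int_\Omega\tr\cF(H,t\theta)^2=\|\cF(H,t\theta)\|_H^2$.

We now use the sign of the Levi form, following an idea of \cite{Do}. Put $\rho=|z|^2-1$ and write $H=h_t\cdot(1+\rho s)$, where $s$ is Hermitian. On $\partial\Omega$ we have $\theta_H^*=\theta^*_{h_t}$ and $\partial_H-\partial_{h_t}=s\,\partial\rho$. Modulo $\partial\rho$ and $\db\rho$, the $(1,1)$-parts of the two curvatures differ there by $s\,\db\partial\rho$. The form $\omega_\partial=-\partial\rho\wedge\db\partial\rho$ is a positive volume form on the sphere. So \eqref{eq:stokes} reads
\begin{equation*}
\|\cF(H,t\theta)\|_H^2=\int_\Omega\tr\cF_t^2+2\int_{\partial\Omega}\tr(s\,\partial\rho\wedge\cF_t^{1,1})-\int_{\partial\Omega}|s|^2\omega_\partial.
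\end{equation*}
The sum of the two boundary terms is at most $C\sup_{\partial\Omega}|\cF_t|^2$. With \eqref{eq:limit}, we obtain
\begin{equation}\label{eq:energy}
\|\cF(H,t\theta)\|^2_H\le8\pi^2\delta+O(e^{-ct}).
\end{equation}
Letting $t\to\infty$ proves that $\delta\ge0$.

\subsection{A bound for the metric}
To use \eqref{eq:energy}, we must compare $H$ with a fixed metric.

\begin{lemma}\label{lm:moderate}
The matrices $H$ and $H^{-1}$ are moderate, uniformly on $\Omega$.
\end{lemma}

\begin{proof}
All norms refer to $H$. Write $t\theta=\sum\varphi_jdz_j$, $K=\sum[\varphi_j,\varphi_j^*]$, and $\square=\sum\partial_j\db_j$. For a holomorphic section $v$ of $E$, the equation for $H$ gives
\begin{equation}\label{eq:bochner}
\square\log|v|^2\ge\langle Kv,v\rangle/|v|^2.
\end{equation}
Similarly, $\square\sum|\varphi_j|^2\ge\sum\langle[K,\varphi_j],\varphi_j\rangle=|K|^2\ge0$. By the maximum principle, $|K|\le t^{2m}$ for some fixed $m$.

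If $v$ is a common eigenvector of the $\varphi_j$, then $|\varphi_j^*v|\ge|\varphi_jv|$, and so $\log|v|^2$ is subharmonic. Let $P_i$ be the projectors onto the eigenlines. Choose a non-zero holomorphic function $\Delta$, vanishing outside $X_u$, such that the matrices $\Delta P_i$ are bounded. For a vector $v$ of the fixed frame, the function $\max_i\log|\Delta P_iv|^2$ is bounded above and subharmonic where $\Delta\ne0$. It is therefore bounded by its boundary values, and
\begin{equation*}
|v|\le t^C/|\Delta|.
\end{equation*}

Choose $M=C\log t$ larger than $\log|v|^2$ on $\partial\Omega$. Let $w=\max(\log|v|^2,M)$, extended by $M$ outside $\Omega$. By \eqref{eq:bochner}, $\square w\ge-t^{2m}$. Hence $w(z)$ exceeds its average over the ball of radius $t^{-m}$ around $z$ by at most a constant. Since $|\Delta|^{-\epsilon}$ is integrable for small $\epsilon$, Jensen's inequality bounds this average by $C\log t$. So $H$ is moderate. The same argument applies to the dual Higgs bundle.
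\end{proof}

\subsection{Extension of $\cE$ to the ball}
Assume from now on that $\delta=0$. We first trivialize $\cE$ formally, and then with Gevrey bounds; the idea of treating the formal problem first comes from \cite{KV}. We need the following known estimate (see \cite{Ho}).

\begin{lemma}\label{lm:range}
On a spherical shell in $\C^2$, we have $\|v\|_{L^2}\le C\|\db v\|_{L^2}$ for functions $v$ orthogonal to the holomorphic ones. In particular, $\db$ has closed range on functions.
\end{lemma}

\begin{proof}
Expand $v$ in spherical harmonics of bidegree $(p,q)$. The terms with $q>0$ are controlled by the tangential part of $\db v$, because the Kohn Laplacian of the sphere has a spectral gap. The remaining part has the form $\sum c_\alpha(|z|)z^\alpha$. Subtract the holomorphic function $\sum c_\alpha(r_1)z^\alpha$, where $r_1$ is the outer radius. The difference is controlled by the radial part of $\db v$, since for all $m\ge0$
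\begin{equation*}
|c_\alpha(r)-c_\alpha(r_1)|^2r^m\le r_1\int_r^{r_1}|c_\alpha'(s)|^2s^m\,ds.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lm:formal}
On $\Sigma'=\{4/3\le|z|\le5/3\}$, the fixed frame of $E$ lifts to a holomorphic frame of $\cE$ whose coefficients are bounded.
\end{lemma}

\begin{proof}
Define $\psi=t^2\theta_H^*$ on $\Omega$ and $\psi=t^2\theta^*_{h_t}$ on $\Sigma$. This form is Lipschitz on the ball $|z|\le2$, because the two metrics agree on $\partial\Omega$. It satisfies $\psi\wedge\psi=0$. By Proposition \ref{pp:models}, Lemma \ref{lm:moderate}, and \eqref{eq:energy}, $\psi$ is moderate in $L^\infty$ and $\db\psi$ is negligible in $L^2$.

On a slightly smaller ball we have a homotopy formula $\eta=\db T_1\eta+T_2\db\eta$ for $(0,1)$-forms, with $T_1$ bounded on $L^\infty$ and $T_2$ bounded on $L^2$ (see \cite{Ra}). Define $v_0=1$ and $v_k=-T_1(\psi v_{k-1})$, shrinking the ball a little at each step. The errors $\varepsilon_k=\db v_k+\psi v_{k-1}$ satisfy
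\begin{equation*}
\varepsilon_k=T_2(\db\psi\,v_{k-1}-\psi\wedge\varepsilon_{k-1}),\qquad\varepsilon_0=0.
\end{equation*}
So $v_k$ is moderate in $L^\infty$, and $\varepsilon_k$ is negligible in $L^2$. Put $v=\sum v_k\lambda^k$. By Proposition \ref{pp:models}, $g_tv$ is a frame of $\cE$ lifting the fixed frame, and $\db_\cE(g_tv)$ tends to zero in $L^2$ as $t\to\infty$.

Now suppose that, on a closed shell containing $\Sigma'$ in its interior, we have a smooth lift of the fixed frame, independent of $t$, in which $\db_\cE=\db+\lambda^k\xi+O(\lambda^{k+1})$. For $k=1$ any lift will do. In this frame write $g_tv=1+\sum w_j\lambda^j$. Then $\db w_k+\xi\to0$ in $L^2$. By Lemma \ref{lm:range}, $\xi=-\db w$ for some $w$, which is smooth in the interior. Multiply the frame by $1+\lambda^kw$, shrink the shell slightly, and pass to $k+1$.
\end{proof}

\begin{proposition}\label{pp:gevrey}
Near $0$ there is a flat $\lambda$-connection $\lambda d+A$, where $A=\theta+\sum_{k\ge1}A_k\lambda^k$ is holomorphic and Gevrey.
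\end{proposition}

\begin{proof}
Use a partition of unity to identify $\cE$ smoothly with $E[[\lambda]]$. Then $\db_\cE=\db+\sum_{j\ge1}\beta_j\lambda^j$, and this series is Gevrey. Let $\hat v$ be the frame of Lemma \ref{lm:formal}. Its coefficients are bounded, so $\hat v\phi$ is a holomorphic matrix of sections with $L^2$ coefficients for every holomorphic $L^2$ matrix $\phi$ on $\Sigma'$.

Subtracting terms $\lambda^k\hat v\phi_k$ one after another, we obtain a holomorphic frame $v=1+\sum v_k\lambda^k$ in which each $v_k$ with $k\ge1$ is orthogonal to the holomorphic matrices. By Lemma \ref{lm:range},
\begin{equation*}
\|v_k\|\le C\|\db v_k\|\le\sum_{j=1}^kC^jj!\,\|v_{k-j}\|.
\end{equation*}
Hence $\|v_k\|\le C^{k+1}k!$. In the local Gevrey frames of $\cE$, the coefficients of $v$ are holomorphic, so such bounds also hold uniformly on compact subsets of the interior of $\Sigma'$.

The connection matrix in the frame $v$ is therefore holomorphic and Gevrey on the open shell. By Hartogs' theorem its coefficients extend to the ball, and by the maximum principle they satisfy the same bounds. Flatness persists by analytic continuation.
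\end{proof}

\subsection{Proof of (1)$\Rightarrow$(3)}
We remove the dependence on $\lambda$ by the method of Malgrange \cite{Ma}. Let $A$ be as in Proposition \ref{pp:gevrey}. Let $Y\in\mathrm{GL}_r(\C((\lambda))[[z]])$ solve $\lambda dY+AY=0$ with $Y(0)=1$. By induction on the degree in $z$, factor $Y=gY_-$, where $g$ contains only non-negative powers of $\lambda$, the matrix $Y_--1$ contains only negative powers, and both factors equal $1$ at $z=0$. Then
\begin{equation*}
\theta':=g^{-1}Ag+\lambda g^{-1}dg=-\lambda\,dY_-\,Y_-^{-1}
\end{equation*}
contains neither negative nor positive powers of $\lambda$. So $\theta'=g_0^{-1}\theta g_0$, where $g_0=g|_{\lambda=0}$, and flatness gives $d\theta'=0$. It remains to prove that $g_0$ converges.

Write $g=(\sum y_k\lambda^k)g_0$ with $y_0=1$, and put $\varpi=dg_0\,g_0^{-1}$. The equation $\lambda dg+Ag=g\theta'$ becomes
\begin{equation*}
\varpi=-A_1-[\theta,y_1],\qquad dy_k=-y_k\varpi-[\theta,y_{k+1}]-\sum_{j=1}^{k+1}A_jy_{k+1-j}\quad(k\ge1).
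\end{equation*}
Restrict to a line $z=\tau z^0$ with $|z^0|=1$. Let $|y_k|$ be the series in $\tau$ obtained by replacing the coefficients of $y_k$ by their norms, and set $V(\tau,\sigma)=\sum_{k\ge1}|y_k|\sigma^k/k!$. The Gevrey bounds and the inequality $j!\,(k+1-j)!\le(k+1)!$ give the coefficientwise estimate
\begin{equation*}
\partial_\tau V\ll M(\tau,\sigma)(1+V)(1+\partial_\sigma V),\qquad V(0,\sigma)=0.
\end{equation*}
Here $M$ is a convergent series with non-negative coefficients, independent of $z^0$. Thus $V$ is majorized by the solution of the corresponding equation, which converges by the Cauchy--Kovalevskaya theorem. Since the bound is uniform in $z^0$, the series $y_1$ converges. Hence so do $\varpi$ and $g_0$.

\subsection{Proof of (3)$\Rightarrow$(4)}
This is the loop group construction of pluriharmonic maps \cite{DE}. Suppose $d\theta=0$, and let $Y$ solve $\lambda dY+\theta Y=0$ with $Y(0)=1$. Write $Y^\sharp(\lambda)$ for the conjugate transpose of $Y(-1/\bar\lambda)$. For small $z$, the loop $YY^\sharp$ is close to $1$ on $|\lambda|=1$. By uniqueness, its Birkhoff factorization has the form
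\begin{equation*}
YY^\sharp=Gh^{-1}G^\sharp,
\end{equation*}
where $G$ is holomorphic and invertible in the unit disc, $G|_{\lambda=0}=1$, and $h$ is positive Hermitian and independent of $\lambda$.

Put $\Psi=G^{-1}Y$. The flat connection form $-d\Psi\,\Psi^{-1}=G^{-1}dG+\lambda^{-1}G^{-1}\theta G$ has a simple pole with residue $\theta$ at $\lambda=0$, and its $(0,1)$-part vanishes there. The relation $\Psi\Psi^\sharp=h^{-1}$ extends it to $|\lambda|>1$ and shows that it equals $\lambda^{-1}\theta+h^{-1}\partial h+\lambda\theta_h^*$. Its flatness means that $h$ is pluriharmonic. This completes the proof of Theorem \ref{th:local}. \qed

\section{Proofs of the corollaries}\label{sc:examples}

\subsection{Proof of Corollary \ref{co:immersed}}
The bundle $l$ extends to $S$, and condition (1) of Theorem \ref{th:global} says that $\nu=c_1(l)-c_1(K_{S/X})/2$ vanishes in $H^2(S,\Q)$. If $\iota:S\to T^*X$ is an immersion, $(E,\theta)$ is locally a sum of Higgs bundles with smooth spectral varieties. So condition (2) holds by Proposition \ref{pp:smooth}.

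Conversely, suppose $(E,\theta)$ comes from a local system, so that $\nu=0$. The symplectic form gives a complex
\begin{equation*}
0\to T_S\to\iota^*T(T^*X)\to\Omega^1_S\to Q\to0,
\end{equation*}
where the cokernel $Q$ is supported where $\iota$ is not an immersion. The complex is exact in codimension one, and hence everywhere, because $T_S$ is reflexive. Thus $\ch_2(Q)=2\ch_2(T_S)-2\pi^*\ch_2(T_X)$. The Grothendieck--Riemann--Roch theorem now gives
\begin{equation*}
0=\ch_2(E)=\pi_*\bigl(\nu^2/2-\ch_2(Q)/24\bigr).
\end{equation*}
So the support of $Q$ has no component of codimension two. As $Q$ has projective dimension at most two, $Q=0$. \qed

\subsection{Proof of Corollary \ref{co:BG}}
Use Proposition \ref{pp:smooth} and a partition of unity to construct a Codazzi connection $D$ on $X_s$ whose diagonal part is flat near the points of $X-X_s$. Let $\kappa$ be the Chern form of the induced connection on $N$. It is closed and compactly supported, so it extends by zero to a resolution of $L$. Its class is orthogonal to the exceptional curves and restricts to $c_1(N)$ on their complement. It is therefore Mumford's pull-back of $2\nu$.

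By Lemma \ref{lm:trace}, the form $\ch_2(E,D)$ is the direct image of $\kappa^2/8$, and its integral is $\nu^2/2$. Extending $D$ across a point $x\notin X_s$ adds $-\delta_x$. Now apply Theorem \ref{th:local}. At points of $X_s$ the Codazzi condition holds by Proposition \ref{pp:smooth}. \qed

\subsection{The open Whitney umbrella}\label{sc:umbrella}
Let $(x,y)$ be coordinates and $\zeta^2=x$. Let $E=O\oplus O\zeta$, and let $\theta$ be multiplication by $d(\zeta^3y^m)$. Put $\sigma=\diag(1,-1)$. The matrices
\begin{equation*}
A'=-\sigma\frac{dx}{4x}\quad(x\ne0),\qquad A''=\sigma\frac{m\,dy}{6y}\quad(y\ne0)
\end{equation*}
define holomorphic Codazzi connections with the same diagonal part. Indeed, the first preserves the eigenlines. The difference is $\frac16\sigma\,d\log(\zeta^3y^m)$, and $\sigma$ exchanges the eigenlines.

For $m=1$, the spectral variety has an isolated singularity, the open Whitney umbrella. On a sphere, take $A=\chi A'+(1-\chi)A''$, where $\chi(|x|)$ is $0$ near $x=0$ and $1$ near $y=0$. Then $\tr(A\wedge\db A)=\frac1{12}\,d\chi\wedge d\arg x\wedge d\arg y$, and so $\delta=1/24$.

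\begin{example}
Here is a projective example in which condition (1) of Theorem \ref{th:global} holds and condition (2) fails. It starts from a construction of the kind used in \cite{BO}. In an abelian threefold with flat coordinates $z_1,z_2,z_3$, take a general odd section of a high even power of a symmetric ample line bundle, with $3$-jet $z_1-z_2^3-z_3^3$ at each $2$-torsion point. Its zero locus is a smooth surface. Let $S$ be its blow-up at these points, and let $X=S/\pm1$.

The form $dz_1$ has finitely many zeros on the original surface, because the Gauss map is finite. Near the exceptional curves, $z_1=\zeta^3(1+y^3)+O(\zeta^5)$. So $dz_1$ maps $S$ onto a spectral surface in $T^*X$ with isolated singularities, and the map fails to be an immersion at three points of each exceptional curve.

The bundle $K_{S/X}$ is the pull-back of a line bundle on $X$. Pass to a Kawamata cover of $X$, branched along general very ample curves, on which this line bundle becomes a square. The new spectral surface again has isolated singularities and smooth normalization, and some $l$ has $N$ trivial. The normalization is still not immersed, so by Corollary \ref{co:immersed} the Higgs bundle does not come from a local system.
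\end{example}

\subsection{Proof of Corollary \ref{co:cone}}
Let $q$ denote both projections $\C^2-\{0\}\to\PP^1$ and $L-\{0\}\to Z$. The bundle $q^*O(1)$ is trivial, and $\ell^{2}\otimes K_{Z/\PP^1}^{-1}$ has degree $2db$. So $N^{d}$ is the pull-back of a line bundle of degree zero on $Z$. This gives a flat metric on $N$, and hence a flat connection $\nabla$ on $E$ off the branch lines.

Near each of the $2d+2g-2$ ramification lines, the odd part of $f$ is $\zeta^3y^2$, where $x=\zeta^2$ is a coordinate on $\PP^1$ and $y$ is a linear coordinate on the fibers of $q$. This is the case $m=2$ of Section \ref{sc:umbrella}, with $\nabla$ in the role of $A'$. Let $\chi(|x|)$ be $0$ near $x=0$ and $1$ outside a small disc. On each block of rank two, put
\begin{equation*}
D^0=\nabla+(1-\chi)\,\sigma\frac{dx}{4x},\qquad D=D^0+(1-\chi)\,\sigma\frac{dy}{3y},
\end{equation*}
and let $D^0=D=\nabla$ elsewhere. Both connections are smooth on $\C^2-\{0\}$, and $D$ is adapted. The integrand in \eqref{eq:transgression} is $\frac13(1-\chi)\,d\chi\wedge d\arg x\wedge d\arg y$ for each ramification line. Hence
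\begin{equation*}
\delta-I(D^0)=(2d+2g-2)/12.
\end{equation*}

The connection $D^0$ is the pull-back of a connection on $\pi_*\ell$, twisted by the $(-b)$-th power of the Fubini--Study connection on $q^*O(1)$. By \eqref{eq:transgression}, $I(D^0)$ does not depend on the connection on $\pi_*\ell$, since there are no non-zero $3$-forms on $\PP^1$. Taking the sum of the Fubini--Study connections on the $O(b_i)$, we find
\begin{equation*}
I(D^0)=-\frac12\sum_i(b_i-b)^2.
\end{equation*}
This proves the formula for $\delta$, and the rest follows from Theorem \ref{th:local}. \qed

\end{document}
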